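\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{te}{Theorem}[section]
\newtheorem{lemma}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\newtheorem{re}[te]{Remark}
\newcommand{\ABC}{{\rm ABC}}
\allowdisplaybreaks

\begin{document}
\title{The exact form of large minimal-ABC trees,\\ and an extension to concave edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimitrov and Du proved that a large tree with minimal atom-bond connectivity index consists of a root and $D_z$- and $D_{z+1}$-branches, and they found the numbers of these branches by a numerical search. We prove that the minimal tree is unique and has this form for every order $n\ge 1017677$, and we give it in closed form for $n\ge1210000$. From $n=399573094$ on, and no earlier, its exceptional branches depend only on $n$ modulo $365$. We then extend the structure theory to a class of concave edge weights that includes the general index $\ABC_\alpha$ for all $0<\alpha<1$. For these weights we describe the minimal trees up to a bounded number of vertices and find the minimum up to $o(1)$.
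\end{abstract}

\section{Introduction}

The \emph{atom-bond connectivity} (ABC) index was proposed by Estrada et al.\ \cite{E} as a model for the heat of formation of alkanes. For a graph $G$ with vertex degrees $d(v)$ it is
\[
\ABC(G)=\sum_{uv\in E(G)}f(d(u),d(v)),\qquad f(x,y)=\sqrt{\frac{x+y-2}{xy}} .
\]
A tree is a \emph{minimal-ABC tree} if no tree of the same order has a smaller index. The long history of the search for these trees is surveyed in \cite{DDs}.

We root a tree at a vertex of maximum degree. A \emph{branch} consists of a non-root vertex, its \emph{top}, and all descendants of that vertex. In a $B_k$-branch the top has $k$ children, each with a single child that is a leaf. In a $D_z$-branch the top carries $z$ $B_3$-branches and nothing else. Such a branch has $7z+1$ vertices, and we call $z$ its \emph{size}.

Ahmadi et al.\ \cite{A} conjectured that large minimal-ABC trees consist of a root and $D$-branches. Hosseini, Mohar and Ahmadi \cite{HMA} showed that, for large $n$, all but boundedly many branches at the root are $D_{52}$-branches, and that the minimum is $c_0n+O(1)$ with $c_0=0.67737\ldots$ Dimitrov and Du \cite{DD} proved the conjectured structure for root degree at least $2956$. They also showed that for root degree at least $3249$ there are at most $364$ $D_{51}$-branches or at most $178$ $D_{53}$-branches, the others being $D_{52}$-branches. The actual numbers are left to a bounded search, which they report to be numerically consistent up to order $1.329\cdot10^{16}$. From this search they observed that the root carries no $B_3$-branch when its degree is at least $2838$ or when $n>1017676$.

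Here we prove these two sharp thresholds, and we show that the minimal-ABC tree is unique for $n>1017676$ (Theorem~\ref{te-unique}). We then give the tree in closed form (Theorem~\ref{te-closed}). In particular, the bound $178$ drops to $146$, the bound $364$ eventually drops to $218$, and both new values are attained.

Next we consider the general index $\ABC_\alpha$, with edge weight $f(x,y)^{2\alpha}$ (see \cite{FGV,Z}), and the exponential ABC index (see \cite{CR}). We know of no earlier description of the minimal trees for these indices when $0<\alpha<1$, $\alpha\neq\frac12$. Theorem~\ref{te-general} treats them all: a minimal tree consists of a bounded part together with copies of finitely many optimal branches. Two features of the case $\alpha=\frac12$ fail in general (Theorem~\ref{te-alpha}). There may be several vertices of unbounded degree, and the radius tends to infinity as $\alpha\to0$. The recursion behind this part is adapted from the half-tree method of Balister, Bollob\'as and Gerke \cite{BBG} for the generalized Randi\'c index.

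\subsection{Known results that we use}

Sections~\ref{s-D} and~\ref{s-B} build on the following computer-assisted results. Section~\ref{s-gen} is independent of them.

\begin{te}[{\cite[Lemmas 2.1 and 3.1, Corollaries 5.2 and 5.3, Section 5.1]{DD}}]\label{te-DD}
Let $T$ be a minimal-ABC tree of order $n\ge1000$ with root degree $d$.
\begin{itemize}
\item[(a)] Every branch at the root has fewer than $1000$ vertices. With at most one exception, these branches are $B_3$-, $B_4$-, $D_z$- and $D_{z+1}$-branches for a single $z$. At most $919$ of them are $B$-branches, and for each $k\ge53$ at most $260$ are $D_k$-branches.
\item[(b)] If $d\ge1441$, then all of them are $B_3$-, $D_z$- or $D_{z+1}$-branches, with $z\in\{50,51,52\}$.
\item[(c)] If $d\ge2956$, then none of them is a $B_3$-branch.
\end{itemize}
\end{te}

By (a), at most $521$ branches at the root have more than $365$ vertices. So $d\le1440$ gives $n-1\le521\cdot1000+919\cdot365<10^6$. Hence (b) applies whenever $n>10^6$, and then $d\ge(n-1)/372$.

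We also use the fact that the square roots of distinct squarefree positive integers are linearly independent over $\mathbb Q$ \cite{B}.

\section{The number of $D$-branches}\label{s-D}

Put
\begin{gather*}
c_0=\frac1{365}\Big(156\sqrt2+26\sqrt{55/53}+\frac1{\sqrt{53}}\Big),\qquad \beta=3\sqrt2+\frac12-7c_0,\\
g_z=zf(z+1,4)+3\sqrt2\,z+\frac1{\sqrt{z+1}}-(7z+1)c_0,\\
\delta_z(d)=f(d,z+1)-\frac1{\sqrt{z+1}},\qquad \Delta_z=\delta_{z+1}-\delta_z,\qquad G_z(d)=d\,\delta_z(d).
\end{gather*}
Then $g_{52}=0$, and the other values are listed in Appendix~\ref{a-const}. An edge with an end of degree two has weight $1/\sqrt2$. So if the root of $T$ carries $b$ $B_3$-branches and $D$-branches of sizes $z_1,\dots,z_m$, and $d=m+b$, then
\begin{equation}\label{e-abc}
\ABC(T)-c_0(n-1)=b\,(\beta+\delta_3(d))+\sum_{i=1}^m\big(g_{z_i}+\delta_{z_i}(d)\big).
\end{equation}
For real $d\ge2700$ and $z\in\{50,51,52\}$, Appendix~\ref{a-const} gives
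\begin{equation}\label{e-est}
\begin{gathered}
0.0349<d\Delta_z(d)<0.0362,\qquad 0.0353<d\Delta_{51}(d)<0.03582,\\
\Delta_z'(d)<-\frac{0.034}{d^2},\qquad \Delta_z''(d)>0,\qquad 0<G_z'(d)<\frac{46}{d^2},\qquad -\frac{92}{d^3}<G_z''(d)<0 .
\end{gathered}
\end{equation}

In this section $n\ge1017676$. Call an integer $m$ \emph{admissible} if $m\equiv n-1\pmod 7$ and $m$ lies in $I=[\frac{n-1}{372},\frac{n-1}{351}]$. Let $T_{n,m}$ be the tree of order $n$ whose root carries exactly $m$ branches, all of them $D$-branches, with sizes differing by at most one. The sizes add up to $(n-1-m)/7$ and lie between $50$ and $53$.

Let $F(m)=\ABC(T_{n,m})-c_0(n-1)$. For $z\in\{50,51,52\}$ and $\frac{n-1}{7z+8}\le m\le\frac{n-1}{7z+1}$, formula \eqref{e-abc} reads
\begin{equation}\label{e-F}
F(m)=mg_z+G_z(m)+\frac{n-1-(7z+1)m}{7}\,\big(g_{z+1}-g_z+\Delta_z(m)\big).
\end{equation}
This extends $F$ to a continuous function on $I$.

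\begin{lemma}\label{l-convex}
The function $F$ is strictly convex on $I$. It decreases for $m\le\frac{n-1}{365}$ and increases for $m\ge\frac{n-1}{358}$. If $n\ge1210000$, its minimum is at $\frac{n-1}{365}$.
\end{lemma}

\begin{proof}
On each of the three pieces, \eqref{e-est} and \eqref{e-F} give
\[
F''\ge G_z''-\tfrac27(7z+1)\Delta_z'>-92/m^3+3.4/m^2>0 .
\]
At the junction $m=\frac{n-1}{7z+1}$, where $z\in\{51,52\}$, the one-sided derivatives are
\[
F'_-=g_z+G_z'-\tfrac{7z+1}7\,(g_{z+1}-g_z+\Delta_z),\qquad
F'_+=g_z+G_z'+\tfrac{7z+1}7\,(g_{z-1}-g_z-\Delta_{z-1}).
\]
Here $F'_+>F'_-$, because $g_{z-1}-2g_z+g_{z+1}>2.6\cdot10^{-5}$ and $|\Delta_z-\Delta_{z-1}|<10^{-6}$. Thus $F$ is strictly convex.

The same formulas give $F'_-<0$ for $z=52$ and $F'_+>0$ for $z=51$. If $n\ge1210000$, then at the junction for $z=52$ we have $\Delta_{51}<0.03582/3315<g_{51}$, so $F'_+>0$ there too.
\end{proof}

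Let $s\in\{0,\dots,364\}$ be the remainder of $52(n-1)$ modulo $365$, and put
\[
t=365-s,\qquad \bar m=\frac{n-1+7s}{365}.
\]
Then $\bar m$ is the least admissible integer that is at least $\frac{n-1}{365}$. We write $P_n=T_{n,\bar m}$ and $Q_n=T_{n,\bar m-7}$. The tree $P_n$ has $s$ $D_{51}$-branches, the tree $Q_n$ has $t$ $D_{53}$-branches, and all other branches at their roots are $D_{52}$-branches. By \eqref{e-abc},
\begin{equation}\label{e-PQ}
\ABC(Q_n)-\ABC(P_n)=R_s(\bar m)-K_s,
\end{equation}
where
\[
K_s=sg_{51}-tg_{53},\qquad R_s(m)=s\Delta_{51}(m)+t\Delta_{52}(m-7)-G_{52}(m)+G_{52}(m-7).
\]

\begin{lemma}\label{l-PQ}
If $s\le218$, then $\ABC(P_n)<\ABC(Q_n)$. If $s\ge219$, then the equation $R_s(m)=K_s$ has exactly one real root $m_s>2707$, and \eqref{e-PQ} has the sign of $m_s-\bar m$. Moreover, $1094725<m_{219}<1094726$, and $m_s<4\cdot10^5$ for $s\ge220$.
\end{lemma}

\begin{proof}
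For $m\ge2707$, \eqref{e-est} gives $R_s'(m)<-365\cdot0.034/m^2+644/(m-7)^3<0$. Also $R_s(m)\to0$ as $m\to\infty$, so $R_s$ is positive.

On the other hand, $K_s=(g_{51}+g_{53})(s-218.559\ldots)$. This is negative for $s\le218$. For $s\ge219$ it lies between $0$ and $0.004<R_s(2707)$, which gives the root $m_s$. For $s\ge220$ we have $K_s>3.8\cdot10^{-5}$ and $R_s(m)<13.3/(m-7)$, so $m_s<4\cdot10^5$. The root $m_{219}$ is located in Appendix~\ref{a-219}.
\end{proof}

\begin{lemma}\label{l-tie}
If $m$ and $m+7$ are admissible, then $F(m)\ne F(m+7)$.
\end{lemma}

\begin{proof}
Let $k_z$ be the number of $D_z$-branches of $T_{n,m+7}$ minus that of $T_{n,m}$. Let $S$ and $S'$ be the total weights of the edges at the roots of these two trees, respectively. Since $\sum k_z=7$ and $\sum zk_z=-1$, a tie means that
\begin{equation}\label{e-tie}
-3\sqrt2+\sum_{z=50}^{53}zk_zf(z+1,4)+S-S'=0 .
\end{equation}
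For $z=50,51,52,53$, the number $f(z+1,4)$ is a rational multiple of $\sqrt{2703}$, $\sqrt{78}$, $\sqrt{2915}$, $\sqrt{21}$, respectively. Each of $S$ and $S'$ is a sum of at most two positive rational multiples of square roots of squarefree integers. By linear independence, the terms of \eqref{e-tie} that belong to any one radical add up to zero.

\smallskip\noindent{\em Case 1: $m\le7000$.}
We have $2k_{50}+k_{51}-k_{53}=365$, so $|k_z|\ge92$ for some $z$. The corresponding term exceeds $2300$ in absolute value. It cannot be cancelled, since $S+S'<0.15\cdot14007<2300$.

\smallskip\noindent{\em Case 2: $m>7000$.}
By Lemma~\ref{l-convex}, a tie forces $m<\frac{n-1}{365}<m+7$. The two trees are therefore $Q_n$ and $P_n$, and $s\ge219$ by Lemma~\ref{l-PQ}. Hence $k_{50}=0$, $k_{52}=372-2s<0$ and $k_{53}=-t<0$. Each of $\sqrt2$, $\sqrt{2915}$ and $\sqrt{21}$ thus occurs in a negative term. The only positive terms are a multiple of $\sqrt{78}$ and the two terms of $S$, and these cannot cancel all three.
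\end{proof}

\section{$B_3$-branches at the root}\label{s-B}

In this section $T$ has the form given in Theorem~\ref{te-DD}(b). It has root degree $d$, $b$ $B_3$-branches at the root, and $m=d-b$ $D$-branches. We write the sum of their sizes as $51m+j$, so that
\begin{equation}\label{e-n}
n-1=358d+7j-351b .
\end{equation}

\begin{lemma}\label{l-j}
If $T$ is a minimal-ABC tree and $2736\le d\le2955$, then $j\le357$.
\end{lemma}

\begin{proof}
Assume that $j\ge358$, so that all sizes are at least $51$. Put $k=\min\{b,7\}$ and $d'=d+7-k$. Transformation $\mathcal T_1$ removes $k$ $B_3$-branches from the root and attaches seven new $D_{51}$-branches to it. It then removes $358-k$ $B_3$-branches, one at a time, from $D$-branches of size at least $52$. The order of the tree is unchanged.

Each of the last $358-k$ removals lowers \eqref{e-abc} by at least $p=\Delta_{51}(d')-g_{51}$. Since $\Delta_z'<0$, the change of the root degree alters the terms of the old $D$-branches by at most $(d-k)(\delta_{51}(d')-\delta_{51}(d))$ in total. The resulting tree $T'$ therefore satisfies
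\begin{equation}\label{e-T1}
\ABC(T')-\ABC(T)\le G_{51}(d')-G_{51}(d)+7g_{51}+k\big(\delta_{51}(d)-\delta_3(d')-\beta+p\big)-358p .
\end{equation}
Appendix~\ref{a-T1} shows that the right-hand side is negative, a contradiction.
\end{proof}

\begin{lemma}\label{l-noB}
Let $T$ be a minimal-ABC tree with $n\ge1017676$ or $d\ge2838$. Then $b\ge1$ if and only if $n=1017676$, and in that case $d=2837$.
\end{lemma}

\begin{proof}
Assume that $b\ge1$. By Theorem~\ref{te-DD}, $2736\le d\le2955$ and $b\le919$. Lemma~\ref{l-j} gives $j\le357<m$. By \eqref{e-n}, $n-1\le358d+2148$, so $d\ge2837$ under either hypothesis.

Transformation $\mathcal T_2$ moves one $B_3$-branch from the root to the top of a smallest $D$-branch. Put $\varepsilon_z=\delta_z(d-1)-\delta_z(d)$ and
\[
\Theta(d)=-\beta-g_{51}-\delta_3(d)+\Delta_{51}(d-1)+(d-1)\varepsilon_{51}.
\]
Appendix~\ref{a-T2} shows that, for $2837\le d\le2955$,
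\begin{equation}\label{e-theta}
\begin{gathered}
\Theta(d)<-1.4\cdot10^{-6}-3.3\cdot10^{-7}(d-2837),\\
0<\varepsilon_{52}-\varepsilon_{51}<4.34\cdot10^{-9},\qquad \varepsilon_{51}-\varepsilon_3>3.3\cdot10^{-7}.
\end{gathered}
\end{equation}
If $j<0$, the sizes are $50$ and $51$. Then $\mathcal T_2$ changes the index by at most $\Theta(d)+2g_{51}-g_{50}+\Delta_{50}(d-1)-\Delta_{51}(d-1)$, which is negative. So $j\ge0$, there are $j$ $D_{52}$-branches, and the change is exactly
\begin{equation}\label{e-T2}
\Theta(d)+j(\varepsilon_{52}-\varepsilon_{51})-(b-1)(\varepsilon_{51}-\varepsilon_3).
\end{equation}
By \eqref{e-theta}, this is less than $1.5\cdot10^{-7}-3.3\cdot10^{-7}(d+b-2838)$. Minimality forces $d=2837$ and $b=1$. Then $n=1015296+7j$, and the hypothesis gives $j\ge340$.

The tree $T_{n,2843}$ has $357-j$ $D_{50}$-branches, and its other branches are $D_{51}$-branches. By Appendix~\ref{a-T2},
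\begin{equation}\label{e-T3}
\ABC(T)-\ABC(T_{n,2843})=-8.1\ldots\cdot10^{-7}+(j-340)\cdot2.8\ldots\cdot10^{-5}.
\end{equation}
Hence $j=340$, that is, $n=1017676$.

Conversely, let $n=1017676$, and let $T^*$ be the tree with $d=2837$, $b=1$ and $j=340$. Transformation $\mathcal T_2$ turns $T^*$ into $T_{n,2836}$, and \eqref{e-T2} equals $7.4\ldots\cdot10^{-8}$. Together with \eqref{e-T3} this gives
\[
\ABC(T^*)<\ABC(T_{n,2836})<\ABC(T_{n,2843}).
\]
By Lemma~\ref{l-convex}, no $T_{n,m}$ with $m\ge2836$ is minimal. By Lemma~\ref{l-j}, neither is any $T_{n,m}$ with $m\le2829$. So every minimal tree of this order has $b\ge1$.
\end{proof}

\section{Concave edge weights}\label{s-gen}

Let $\varphi$ be continuous, strictly increasing and concave on $[0,1]$, and twice continuously differentiable on $(0,1)$. Assume that $\varphi(0)=0$ and $\varphi'(0+)=\infty$. In this section
\[
f(x,y)=\varphi\Big(\frac1x+\frac1y-\frac2{xy}\Big),\qquad \Phi(T)=\sum_{uv\in E(T)}f(d(u),d(v)).
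\]
The choice $\varphi(t)=t^\alpha$, $0<\alpha<1$, gives $\ABC_\alpha$. The choice $\varphi(t)=e^{\sqrt t}-1$ gives the exponential ABC index minus $n-1$. Put
\[
\delta(y,x)=f(y,x)-\varphi(1/x),\qquad \kappa(x)=(1-2/x)\,\varphi'(1/x).
\]
Part (i) of the next lemma is the analogue of the switching inequality of \cite{GLY,LGCL}.

\begin{lemma}\label{l-basic}
Let $y\ge2$.
\begin{itemize}
\item[(i)] If $p>y$ and $x>x'\ge1$, then $f(p,x)-f(p,x')<f(y,x)-f(y,x')$.
\item[(ii)] For $x\ge2$, $\delta(y,x)$ is nonnegative, increasing in $x$ and nonincreasing in $y$. Moreover $y\delta(y,x)\le\kappa(x)$, and $y\delta(y,x)=\kappa(x)+O(1/y)$ for fixed $x$. The function $\kappa$ increases to infinity.
\item[(iii)] $\varphi(1/y)+(y-1)\delta(y,y)\ge\varphi(1/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u,v\in(0,\frac12]$, the mixed derivative of $\varphi(u+v-2uv)$ is $(1-2u)(1-2v)\varphi''-2\varphi'<0$. This gives (i) for $x'\ge2$. For $x'=1$, note that $f(\cdot,x)$ is nonincreasing and $f(\cdot,1)$ is strictly increasing.

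Part (ii) follows from concavity and Taylor's formula, since $\delta(y,x)=\varphi\big(\frac1x+\frac{1-2/x}y\big)-\varphi\big(\frac1x\big)$. By concavity again, the left-hand side of (iii) is at least $\varphi\big(\frac1y+\frac{(y-1)(y-2)}{y^2}\big)$, and this argument is at least $\frac12$.
\end{proof}

\subsection{Perfect branches}

For a branch $X$, let $|X|$ be its order and $w(X)$ the total weight of its edges. The edge to the parent counts in the degree of the top, but not in $w(X)$. For real $\lambda$, define $V_\lambda(1)=\varphi(1)-\lambda$ and, for $y\ge2$,
\[
\mu_\lambda(y)=\min_{1\le x<y}\big(V_\lambda(x)+\delta(y,x)\big),\qquad V_\lambda(y)=\varphi(1/y)-\lambda+(y-1)\mu_\lambda(y).
\]
Thus $V_\lambda(y)$ is the minimum of $w(X)+\varphi(1/y)-\lambda|X|$ over the branches with top degree $y$ in which degrees strictly decrease away from the top. It is continuous and strictly decreasing in $\lambda$.

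Let $c\ge0$ be the largest $\lambda$ such that $V_\lambda(y)\ge0$ for all $y$, and write $V=V_c$, $\mu=\mu_c$. The branch $B_2$ shows that
\[
\rho:=\varphi(1/2)-c\ge\tfrac15\big(\varphi(1/2)-\varphi(1/3)\big)>0 .
\]
Note that $V(1)+\delta(y,1)\ge\rho$ and $V(2)=2\rho$.

\begin{lemma}\label{l-zero}
The function $V$ has at least one zero and only finitely many. Let $x^*\ge3$ be the least zero, and put $\kappa^*=\kappa(x^*)$. Then $\kappa^*\ge c$, and $\mu(y)=\delta(y,x^*)$ for all large $y$.
\end{lemma}

\begin{proof}
Assume that $V$ has no zero. Choose $x_0\ge3$ with $\kappa(x_0)>c+2$, and choose $\varepsilon>0$ smaller than $\rho$ and than $V(x)$ for all $x<x_0$. Choose $y_0$ such that $(y-1)\min\{\varepsilon,\delta(y,x_0)\}\ge c+1$ for $y\ge y_0$.

For $\lambda$ slightly larger than $c$ we still have $\varphi(1/2)-\lambda>\varepsilon$, $V_\lambda(x)>\varepsilon$ for $x<x_0$, and $V_\lambda(y)>0$ for $y<y_0$. By induction on $y\ge y_0$, we get $\mu_\lambda(y)\ge\min\{\varepsilon,\delta(y,x_0)\}$ and hence $V_\lambda(y)>0$. This contradicts the choice of $c$.

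For $x<x^*$, the quantity $V(x)+\delta(y,x)$ is bounded away from $0$. For $x>x^*$ it exceeds $\delta(y,x^*)$, which tends to $0$. So $\mu(y)=\delta(y,x^*)$ for large $y$, and then $V(y)=\kappa^*-c+\varphi(1/y)-O(1/y)$. As $V\ge0$, we obtain $\kappa^*\ge c$. As $y\varphi(1/y)\to\infty$, we obtain $V(y)>0$ for large $y$.
\end{proof}

The \emph{slack} of an edge from a parent of degree $y$ to a child of degree $x$ is
\[
\sigma(y,x)=V(x)+\delta(y,x)-\mu(y).
\]
The edge is \emph{tight} if its slack is $0$.

\begin{lemma}\label{l-slack}
We have $\sigma(y,x)\ge0$, and $\sigma(y,x)>0$ if $x\ge y$.
\end{lemma}

\begin{proof}
For $x<y$ this is the definition of $\mu$. Let $x\ge y$ and use induction on $x$. By Lemma~\ref{l-basic}(iii),
\[
(x-1)\sigma(x,x)=(x-2)V(x)+\varphi(1/x)+(x-1)\delta(x,x)-c\ge\rho .
\]
Choose $x'<x$ with $\sigma(x,x')=0$. By Lemma~\ref{l-basic}(i), $\sigma(y,x)-\sigma(y,x')\ge\sigma(x,x)-\sigma(x,x')>0$, and $\sigma(y,x')\ge0$ by induction.
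\end{proof}

The \emph{excess} of a branch $X$ with top degree $x$ is $e(X)=w(X)+\varphi(1/x)-c|X|$. By induction on the order, for every branch $X$ and every tree $T$ with root degree $d\ge2$,
\begin{equation}\label{e-slack}
e(X)=V(x)+\sum_{E(X)}\sigma,\qquad \Phi(T)-c(n-1)=d\mu(d)+\sum_{E(T)}\sigma .
\end{equation}
In particular $e(X)\ge0$. Call $X$ \emph{perfect} if $e(X)=0$. Degrees strictly decrease along tight edges, so by Lemma~\ref{l-zero} the perfect branches form a finite nonempty set. We fix a perfect branch $Y$ with top degree $x^*$ and put $q=|Y|$.

\subsection{Vertices of large degree}

Let $T$ be a $\Phi$-minimal tree of order $n>2q$. Compare it with a root carrying copies of $Y$ and fewer than $q$ leaves. This gives
\begin{equation}\label{e-M}
\sum_{E(T)}\sigma\le\Phi(T)-c(n-1)\le M:=\kappa^*+q\varphi(1).
\end{equation}

\begin{lemma}\label{l-large}
There is a constant $K$ such that, for all large $n$, the vertices of $T$ of degree at least $K$ form a subtree that contains the root and has at most $q$ vertices. All of them except the root have a parent of maximum degree.
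\end{lemma}

\begin{proof}
Call a vertex \emph{large} if its degree is at least $K$, and \emph{low} if its degree is less than $x^*$. By the proof of Lemma~\ref{l-zero}, there is $\varepsilon>0$ such that, for all sufficiently large $K$, every edge from a large parent to a low child has slack at least $\varepsilon$. By \eqref{e-M}, a connected set of large vertices has at most $L=M/\varepsilon+1$ low neighbours. The constant $C$ below depends on $L$ and $\varphi$, but not on $K$.

Assume that at least $q$ edges join two large vertices. Transformation $\mathcal T_3$ contracts $q$ of them, one at a time, and then attaches a copy of $Y$ to a vertex of maximum degree $d'$ in the contracted tree. The order is unchanged.

Consider one contraction, with end degrees $y\ge x\ge K$ and new degree $p=x+y-2$. Take another edge at an end of degree $u\in\{x,y\}$. If its second end is not low, its weight changes by at most $\delta(p,x^*)-\delta(u,x^*)$, by Lemma~\ref{l-basic}(i). If its second end is low, the same bound holds up to $O(1/x)$. Since $f(x,y)\ge\varphi(1/x)$, Lemma~\ref{l-basic}(ii) shows that $\Phi$ changes by at most
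\[
-\varphi(1/x)+p\delta(p,x^*)-(x-1)\delta(x,x^*)-(y-1)\delta(y,x^*)+O(L/x)\le-\varphi(1/x)-\kappa^*+C/x .
\]
Attaching $Y$ raises $\Phi$ by at most $cq+C/d'$, because among the old edges only those to leaves become heavier. Choose $K$ so that $\varphi(1/x)>2C/x$ for all $x\ge K$. Then each contraction lowers $\Phi$ by more than $c+C/d'$. So $\mathcal T_3$ lowers $\Phi$, a contradiction. Hence fewer than $q$ edges join large vertices.

If all degrees are bounded, then the positive slacks are bounded away from $0$. By \eqref{e-M} only boundedly many edges are not tight, so the depth and the order are bounded. Thus for large $n$ the root $v$ has degree $d\ge K+q+2$, and at least two of its children are not large.

Let $v'\ne v$ be large, with parent $u$, and assume that $d(u)<d$. Choose a child $u'$ of $v$ that is not large and whose branch does not contain $v'$. Replacing $uv'$ and $vu'$ by $uu'$ and $vv'$ gives a tree with smaller $\Phi$, by Lemma~\ref{l-basic}(i). So $d(u)=d$, and the lemma follows.
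\end{proof}

\section{Main results}

We begin with the ABC index, in the notation of Section~\ref{s-D}.

\begin{te}\label{te-unique}
Let $T$ be a minimal-ABC tree of order $n$ with root degree $d$.
\begin{itemize}
\item[(a)] If $d\ge2838$ or $n\ge1017677$, then $T$ consists of the root and $D_z$- and $D_{z+1}$-branches, with $z\in\{50,51,52\}$. Neither bound can be lowered.
\item[(b)] If $n\ge1017677$, then $T$ is unique. It is $T_{n,m}$, where $m$ is the least admissible integer with $F(m+7)>F(m)$. It has at most $146$ $D_{53}$-branches.
\end{itemize}
\end{te}

\begin{proof}
Part (a) follows from Theorem~\ref{te-DD}(b) and Lemma~\ref{l-noB}. So in (b), $T=T_{n,m}$ for an admissible $m$ that minimizes $F$. By Lemmas~\ref{l-convex} and~\ref{l-tie}, this $m$ is unique and is the stated one.

If $T$ has a $D_{53}$-branch, then $m<\frac{n-1}{365}$, and Lemma~\ref{l-convex} gives $T=Q_n$. By Lemma~\ref{l-PQ}, $s\ge219$, that is, $t\le146$.
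\end{proof}

\begin{te}\label{te-closed}
Let $n\ge1210000$, and let $s$ be the remainder of $52(n-1)$ modulo $365$. The minimal-ABC tree of order $n$ is $P_n$ if $s\le218$ or $\bar m<m_s$, and it is $Q_n$ otherwise. In particular, for $n\ge399573094$ its root carries
\begin{itemize}
\item exactly $s$ $D_{51}$-branches, if $s\le218$;
\item exactly $365-s$ $D_{53}$-branches, if $s\ge219$;
\end{itemize}
and all its other branches are $D_{52}$-branches. This rule fails for $n=399573093$.
\end{te}

\begin{proof}
By Theorem~\ref{te-unique} and Lemma~\ref{l-convex}, the minimal tree is $P_n$ or $Q_n$, and Lemma~\ref{l-PQ} decides which. By the same lemma, the largest $n$ with $s\ge219$ and $\bar m<m_s$ has $s=219$ and $\bar m=1094725$. It equals $365\cdot1094725-7\cdot219+1=399573093$.
\end{proof}

Substituting into \eqref{e-abc} identifies the $O(1)$ term of \cite{HMA}.

\begin{co}\label{co-value}
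The minimum ABC index of a tree of order $n$ is
\[
c_0(n-1)+\frac{51}{2\sqrt{53}}+\min\{sg_{51},\,(365-s)g_{53}\}+O(1/n).
\]
\end{co}

We turn to general weights, in the notation of Section~\ref{s-gen}. For an integer $r$, put
\[
\omega(r)=\inf\Big\{k(\kappa^*-c)+\sum_ie(X_i)\;:\;k+\sum_i|X_i|\equiv r\pmod q\Big\},
\]
where $k\ge0$ is an integer and $(X_i)$ is a finite, possibly empty, list of branches.

\begin{te}\label{te-general}
Let $\varphi$ be as in Section~\ref{s-gen}, and let $T$ be a $\Phi$-minimal tree of large order $n$. All constants depend only on $\varphi$.
\begin{itemize}
\item[(a)] The tree $T$ consists of a subtree $H$, which contains the root and has at most $q$ vertices, and of branches attached to $H$. All but $O(1)$ of these branches are perfect, and the others have order $O(1)$.
\item[(b)] $\Phi(T)=c(n-1)+\kappa^*+\omega(n-1)+o(1)$.
\item[(c)] If $\kappa^*-c>\omega(n-1)$, then all degrees other than that of the root are $O(1)$.
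\end{itemize}
\end{te}

\begin{proof}
Let $H$ be the subtree from Lemma~\ref{l-large}. For a branch $X$ attached to $H$, let $x$ be the degree of its top and $y$ the degree of the parent. Then
\begin{equation}\label{e-H}
\Phi(T)-c(n-1)=\sum_X\big(e(X)+\delta(y,x)\big)+\sum_{uv\in E(H)}f(d(u),d(v))-c\,(|H|-1).
\end{equation}
By \eqref{e-M}, the first sum is at most $M+cq$, and its terms are nonnegative. All degrees in the branches $X$ are below $K$. So by \eqref{e-slack} the terms of the imperfect branches are bounded away from $0$, and there are only $O(1)$ such branches. Each has $O(1)$ edges that are not tight, hence bounded depth and order. This proves (a).

For the upper bound in (b), fix $k$ and $(X_i)$ as in the definition of $\omega(n-1)$. Take a star with $k+1$ vertices, attach the $X_i$ to its centre, and distribute copies of $Y$ evenly among its vertices. The identity \eqref{e-H} holds for this tree, with the star as $H$, and its value tends to $\kappa^*+k(\kappa^*-c)+\sum e(X_i)$.

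For the lower bound, take any sequence of minimal trees with $n\to\infty$ in a fixed class modulo $q$. Pass to a subsequence along which $H$ is fixed and each of its vertices has a degree that is constant or tends to infinity. Call the vertices of the second kind \emph{hubs}, and let their number be $k+1$. By Lemma~\ref{l-large}, the hubs form a subtree containing the root, and the branch of any other vertex of $H$ has bounded order. So we may replace $H$ by the subtree of hubs. We may also assume that the list $(X_i)$ of imperfect branches attached to it is fixed.

A perfect branch has top degree at least $x^*$. Hence the terms $\delta(y,x)$ at each hub add up to at least $\kappa^*-o(1)$, and \eqref{e-H} gives
\begin{equation}\label{e-lower}
\Phi(T)-c(n-1)\ge\kappa^*+k(\kappa^*-c)+\sum_ie(X_i)-o(1).
\end{equation}
Perfect branches have excess $0$, and boundedly many of them can be added to the list to obtain the residue $n-1$. So the right-hand side is at least $\kappa^*+\omega(n-1)-o(1)$, which proves (b). Under the hypothesis of (c), part (b) and \eqref{e-lower} force $k=0$.
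\end{proof}

For $\varphi(t)=\sqrt t$, comparison with Corollary~\ref{co-value} shows that $c=c_0$. The next theorem shows that $H$ cannot always be taken to be a single vertex, and that perfect branches can be arbitrarily deep. Let $\alpha_1=0.8369\ldots$ be the root of $14\alpha=6\cdot2^\alpha+1$ in $(0,1)$. Let $\log^*x$ be the number of times the logarithm must be applied to $x$ to reach a value at most $1$.

\begin{te}\label{te-alpha}
Let $\varphi(t)=t^\alpha$.
\begin{itemize}
\item[(a)] Let $\alpha=\alpha_1$ and $n-1\equiv r\pmod7$, with $0\le r\le6$. For large $n$, every minimal tree consists of exactly $r+1$ vertices, whose degrees tend to infinity with $n$, and $B_3$-branches attached to them.
\item[(b)] As $\alpha\to0$, every leaf of a perfect branch is at distance $\log^*(1/\alpha)+O(1)$ from its top. Hence large minimal trees have radius at least $\log^*(1/\alpha)-O(1)$.
\end{itemize}
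\end{te}

\begin{proof}
(a) By Appendix~\ref{a-alpha}, $B_3$ is the only perfect branch and $\kappa^*=c$. So $q=7$ and $\omega$ vanishes identically. In \eqref{e-lower} the list $(X_i)$ must then be empty. Thus $k\equiv r\pmod7$ and $k\le6$, which gives $k=r$.

(b) Let $\alpha\le\frac14$. In a branch $X$, the edge from a vertex $u$ to its parent has weight at least $(2d(u))^{-\alpha}$, and the average degree is below $2$. Jensen's inequality gives $c\ge4^{-\alpha}\ge1-2\alpha$.

Let $1=y_0<y_1<\dots<y_h$ be the degrees on the path from a leaf to the top of a perfect branch. Since $c<2^{-\alpha}$, we have $(y-1)\mu(y)\le V(y)+\alpha\ln(y/2)$. Also $V(y_h)=0$, and $V(y_{i-1})\le\mu(y_i)$ for $i\ge2$, because the edges are tight. Downward induction gives $V(y_i)\le\alpha$ for $i\ge1$. So for consecutive degrees $x=y_{i-1}$ and $y=y_i$,
\begin{equation}\label{e-tower}
(y-1)\big(V(x)+\delta(y,x)\big)=(y-1)\mu(y)\le\min\{\alpha(1+\ln y),\,2\}.
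\end{equation}

If $x\ge4$, then $(y-1)\delta(y,x)\ge\frac14\varphi'(2/x)\ge\alpha\sqrt x/6$. By \eqref{e-tower}, $y\ge\exp(\sqrt x/6-1)$ and $x\le144/\alpha^2$. Therefore $h\le\log^*(1/\alpha)+O(1)$.

For the reverse inequality, let $2\le x\le1/(8\alpha)$ and $y'=\lceil e^{8x}\rceil$. Since $\kappa(x)\le\alpha x$ and $e^{-8\alpha x}\le1-4\alpha x$,
\[
0\le V(y')\le(1-4\alpha x)-(1-2\alpha)+(y'-1)V(x)+\alpha x .
\]
Hence $V(x)\ge\alpha e^{-8x}$. Now \eqref{e-tower} gives $(y-1)/(1+\ln y)\le e^{8x}$, so $y\le e^{16x}$. At the bottom of the path, $\mu(y_1)\ge\rho\ge\alpha/20$, so $y_1\le400$ by \eqref{e-tower}. At the top, $\alpha y_h\ge\kappa(y_h)\ge\kappa^*\ge c\ge\frac12$. Thus the degrees climb from at most $400$ to at least $1/(2\alpha)$, and $h\ge\log^*(1/\alpha)-O(1)$.

The bound on the radius follows from Theorem~\ref{te-general}(a).
\end{proof}

\begin{re}
For the finitely many orders $n\le1017676$ we prove neither uniqueness nor a closed form. There the minimal-ABC trees are known from the computation in \cite{DD}. Theorem~\ref{te-general} gives no explicit threshold for $n$, and it does not cover $\alpha\ge1$.
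\end{re}

\appendix
\section{Appendix}

\subsection{The constants and the estimates \eqref{e-est}}\label{a-const}

By the binomial series,
\[
\delta_z(d)=\frac{\sqrt{1+(z-1)/d}-1}{\sqrt{z+1}}=\frac{\kappa_z}d-\frac{\nu_z}{d^2}+\frac{\tau_z}{d^3}-\cdots,
\]
where $\kappa_z=\frac{z-1}{2\sqrt{z+1}}$, $\nu_z=\frac{z-1}4\kappa_z$ and $\tau_z=\frac{z-1}2\nu_z$. In particular, $\kappa_3=\frac12$ and $\nu_3=\tau_3=\frac14$. We have $c_0=0.677371779902099\ldots$ and $\beta=1.03822780459\cdot10^{-3}$, and the remaining values, rounded to the last digit shown, are as follows.
\[
\begin{array}{cllll}\hline
z&10^5g_z&\kappa_z&\nu_z&\tau_z\\\hline
50&4.9837467366&3.430686205869&42.025906&1029.635\\
51&1.0820806761&3.466876226408&43.335953&1083.399\\
52&0&3.502694380692&44.659353&1138.814\\
53&1.6149746840&3.538151850687&45.995974&1195.895\\\hline
\end{array}
\]
For $d\ge2700$ and the values of $z$ that we use, the series for $\delta_z$, $\Delta_z$, $G_z$ and their first two derivatives alternate, with terms decreasing in absolute value. Consecutive partial sums therefore bound them from both sides. The first two terms give \eqref{e-est}.

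\subsection{The location of $m_{219}$}\label{a-219}

Let $s=219$ and $t=146$. Then $K_s=1.18936421\cdot10^{-5}$. For $m>10^6$ we have $mR_s(m)=A+B/m$ with an error below $10^{-7}$, where
\begin{align*}
A&=s(\kappa_{52}-\kappa_{51})+t(\kappa_{53}-\kappa_{52})=13.0209664,\\
B&=7t(\kappa_{53}-\kappa_{52})-s(\nu_{52}-\nu_{51})-t(\nu_{53}-\nu_{52})-7\nu_{52}=-761.349 .
\end{align*}
To six decimals, $mR_s(m)=13.020271$ at both $m=1094725$ and $m=1094726$. The corresponding values of $mK_s$ are $13.020267$ and $13.020279$. So $m_{219}$ lies between these two integers.

\subsection{The right-hand side of \eqref{e-T1}}\label{a-T1}

By \eqref{e-est}, $G_{51}(d')-G_{51}(d)+7g_{51}<1.2\cdot10^{-4}$ and $p>0.0353/(d+7)-g_{51}$. The factor of $k$ is less than
\[
\frac{3.5028}d-\frac{0.4999}{d+7}-1.049\cdot10^{-3},
\]
which decreases in $d$. Recall that $0\le k\le7$. For $2736\le d\le2800$, the right-hand side of \eqref{e-T1} is less than $(1.2+3.5-6.2)\cdot10^{-4}<0$. For $2800\le d\le2955$, it is less than $(1.2+1.7-3.9)\cdot10^{-4}<0$.

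\subsection{The estimates \eqref{e-theta} and \eqref{e-T3}}\label{a-T2}

We use the values
\[
\begin{array}{ll}
\delta_3(2837)=1.7621146\cdot10^{-4},&\delta_{51}(2837)=1.21668456\cdot10^{-3},\\
\Delta_{51}(2836)=1.2467664\cdot10^{-5},&\Delta_{51}(2837)=1.2463326\cdot10^{-5},\\
\Delta_{50}(2843)=1.2569741\cdot10^{-5},&G_{51}(2837)-G_{51}(2836)=5.29280\cdot10^{-6},\\
&G_{51}(2843)-G_{51}(2837)=3.16793\cdot10^{-5}.
\end{array}
\]
We can write
\[
\Theta(d)=-\beta-g_{51}+\delta_{51}(d)-\delta_3(d)+\Delta_{51}(d-1)-G_{51}(d)+G_{51}(d-1).
\]
Hence $\Theta(2837)=-1.4006\cdot10^{-6}$. For $2837\le d\le2955$ the series give $\Theta'(d)<-2.93/d^2$ and $\varepsilon_{51}-\varepsilon_3>2.93/d^2$, and $2.93/d^2>3.3\cdot10^{-7}$. The difference $\varepsilon_{52}-\varepsilon_{51}=\Delta_{51}(d-1)-\Delta_{51}(d)$ is positive and decreasing, and it equals $4.338\cdot10^{-9}$ at $d=2837$. This proves \eqref{e-theta} and gives the stated value of \eqref{e-T2} for $j=340$.

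By \eqref{e-abc}, the left-hand side of \eqref{e-T3} equals
\begin{multline*}
\beta+\delta_3(2837)-\delta_{51}(2837)-7g_{51}+G_{51}(2837)-G_{51}(2843)\\
+j\big(\Delta_{51}(2837)-g_{51}\big)-(357-j)\big(g_{50}-g_{51}-\Delta_{50}(2843)\big).
\end{multline*}
Numerically this is $-1.096702\cdot10^{-4}+1.642519\cdot10^{-6}j-2.644692\cdot10^{-5}(357-j)$, which gives \eqref{e-T3}.

\subsection{The exponent $\alpha_1$}\label{a-alpha}

Let $\alpha=\alpha_1$ and $\lambda=(6\cdot2^{-\alpha}+4^{-\alpha})/7=0.5246\ldots$ The definition of $\alpha_1$ says that $\kappa(4)=\lambda$. Direct evaluation gives
\[
V_\lambda(2)=0.0704\ldots,\quad V_\lambda(3)=0.0149\ldots,\quad \delta(4,3)>0.08,\quad \kappa(3)>0.333,
\]
and $V_\lambda(1)+\delta(y,1)>0.18$ for $y\ge3$. So the minimum defining $\mu_\lambda(4)$ is attained only at $x=2$, and $V_\lambda(4)=0$.

We show by induction that $V_\lambda(y)>0$ for $y\ge5$. By the induction hypothesis,
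\[
\mu_\lambda(y)\ge\min\{V_\lambda(2),\;V_\lambda(3)+\delta(y,3),\;\delta(y,4)\}.
\]
We have $y^{-\alpha}\ge1.29/y$. For $x=3,4$, the inequality $(1+u)^\alpha-1\ge\alpha u\,(1-\frac{1-\alpha}2u)$ gives $(y-1)\delta(y,x)\ge\kappa(x)(1-1.17/y)$. Therefore $V_\lambda(y)$ is at least the smallest of
\[
0.0704(y-1)+\frac{1.29}y-0.525,\qquad 0.0149y+\frac{0.9}y-0.207,\qquad \frac{0.67}y .
\]
The first is positive at $y=5$ and increases for $y\ge5$. The second is at least $2\sqrt{0.0149\cdot0.9}-0.207>0$. The third is clearly positive. Hence $c=\lambda=\kappa^*$, and $B_3$ is the only perfect branch.

\end{document}
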